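\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Optimal transport from an arbitrary simplex soup]
{Newton's algorithms for optimal transport between an arbitrary simplex soup and a point cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

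\begin{abstract}
M\'erigot, Meyron and Thibert proved that a damped Newton's algorithm computes the optimal transport between a simplex soup and a cloud of $N$ points, provided that the cloud is generic and the soup is strongly connected. Their rate is not explicit. We remove both assumptions. We show that a Newton's algorithm applied to Gaussian averages of the masses of the Laguerre cells solves the dual problem up to $\eps$ in $O(\sqrt N\log^2(N/\eps))$ iterations, with a universal constant, for every soup and every cloud. An iteration can be carried out with polynomially many Laguerre diagrams, all computed in parallel. We also analyse a deterministic algorithm that uses one diagram per trial step and only needs the masses of the cells to be continuous in the weights. It converges from any initial weights. For almost every target measure it has an explicit linear rate, and it is eventually quadratic if the densities are Lipschitz. An example shows that the original algorithm can stall in this setting.
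\end{abstract}

\maketitle

\section{Introduction}

Newton's method is the standard tool for semi-discrete optimal transport, but its guarantees depend heavily on the geometry of the data. The difficulty is greatest when the source measure lives on a triangulated surface, or on another union of low-dimensional simplices. The masses of the Laguerre cells can then have kinks or jumps, and their Jacobian matrix can degenerate. M\'erigot, Meyron and Thibert \cite{MMT} obtained convergence under assumptions that exclude these phenomena. In this article we allow all of them, and we bound the number of iterations independently of the geometry.

\subsection{Optimal transport and the discrete Monge-Amp\`ere equation}
We use the terminology of \cite{MMT}.

\begin{definition}[Simplicial measure]
A \emph{simplex soup} is a finite family $\Sigma$ of simplices $\sigma\subset\R^d$, of dimensions $d_\sigma\in\{0,\dots,d\}$, with union $K$. A \emph{simplicial measure} is a probability measure $\mu=\sum_\sigma\mu_\sigma$, where $\mu_\sigma=\rho_\sigma\Haus^{d_\sigma}|_\sigma$ and $\rho_\sigma$ is continuous and positive on $\sigma$.
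\end{definition}

The target is a probability vector $\nu$ on a cloud $Y=\{y_1,\dots,y_N\}$, with $N\ge2$. We put $c_i(x)=\nr{x-y_i}^2$ and \emph{choose the unit of length so that $c_i\le1$ on $K$}. For $\psi\in\R^N$, the Laguerre cell $\Lag_i(\psi)$ is the set of $x\in K$ for which $i$ minimizes $c_i(x)+\psi_i$. We let $T_\psi(x)$ be the smallest such index and set $G_i(\psi)=\mu(T_\psi=i)$. The map $x\mapsto y_{T_\psi(x)}$ is an optimal transport from $\mu$ to $G(\psi)$, which leads to the equation
\begin{equation}\tag{DMA}\label{DMA}
G(\psi)=\nu .
\end{equation}
This equation may have no solution. On the other hand, the convex function
\[
F(\psi)=\sca{\nu}{\psi}-\int\min_i\,(c_i+\psi_i)\dd\mu
\]
always has a minimizer, and $-\min F$ is the optimal transport cost by Kantorovich duality. When $G$ is continuous, the minimizers of $F$ are the solutions of \eqref{DMA}. Both $F$ and $G$ are unchanged by adding a constant to $\psi$, so we work in $V=\{v\in\R^N\mid\sum_iv_i=0\}$. We write $\osc v=\max_i v_i-\min_i v_i$. For matrices, $\nr{\cdot}$ is the operator norm and $\nr{\cdot}_F$ is the Frobenius norm.

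\begin{definition}[Transversality]
Let $\Pi_\sigma$ be the orthogonal projection on the tangent space of $\sigma$. The cloud is \emph{transversal} if $\Pi_\sigma(y_i-y_j)\ne0$ for all $\sigma$ and all $i\ne j$. We then set
\[
L=\sum_{\sigma\in\Sigma}\frac{\Haus^{d_\sigma-1}(\partial\sigma)\,\max\rho_\sigma}{\min_{i\ne j}\nr{\Pi_\sigma(y_i-y_j)}}.
\]
\end{definition}

Transversality is equivalent to the continuity of $G$ (Theorem~\ref{th:reg}).

\subsection{Newton's algorithms without genericity}
The results of \cite{MMT} require three hypotheses:
\begin{itemize}
\item[(H1)] every simplex has dimension at least $2$;
\item[(H2)] $K$ stays connected after the removal of any finite set;
\item[(H3)] $Y$ is generic: for distinct $i_0,\dots,i_\ell$ with $\ell\le d$, the space $\{y_{i_1}-y_{i_0},\dots,y_{i_\ell}-y_{i_0}\}^\perp$ meets the tangent space of each $p$-dimensional face of the soup in dimension $\max(p-\ell,0)$.
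\end{itemize}
Under (H1)--(H3), it is proved there that $G$ is $\mathcal C^1$ and that $\D G(\psi)$ is negative definite on $V$ whenever all the $G_i(\psi)$ are positive. It follows that the damped Newton's algorithm converges linearly if $\nu$ and $G(\psi^0)$ are positive, at a rate given by a compactness argument. These hypotheses imply transversality. Remark~\ref{rem:stall} shows that transversality cannot replace (H3) for that algorithm, so the algorithm has to be modified.

Our main algorithm replaces the genericity of the points by randomness of the weights. A \emph{state} is a triple $(\psi,C,t)$, where $\psi\in V$, $C$ is an invertible operator on $V$ and $t>0$. Let $Z$ be a standard Gaussian vector in $V$, and let $\lambda>0$ be a small regularization parameter. We put $X=\psi+CZ$ and
\begin{equation}\label{eq:gM}
g=\frac1t\,\E\big[C^T(\nu-G(X)+\lambda X)\big],\qquad
M=\frac1t\,\E\big[C^T(\nu-G(X)+\lambda X)Z^T\big].
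\end{equation}
With $\bar G(\psi)=\E\,G(\psi+CZ)$, differentiating the Gaussian density gives
\[
M=C^T(\lambda I-\D\bar G(\psi))\,C/t .
\]
If $M=I$, then $-Cg$ is exactly the Newton direction for the equation $\bar G(\psi)=\nu+\lambda\psi$. The algorithm takes damped steps in the direction $-Cg$, corrects $C$ to keep $M$ close to $I$, and decreases $t$.

\begin{algo}[Averaged Newton's algorithm]\label{alg:avg}\leavevmode
\begin{description}
\item[Input] A tolerance $\eps\in(0,1)$. Set $\lambda=\eps/N$ and
\[
\Lambda=\log\frac{50N^3}{\eps},\quad \tau=\frac1{36\Lambda},\quad
\kappa=\frac{\tau}{160},\quad r_0=\frac1{2560},\quad \theta=\frac{\kappa r_0}{16\sqrt N}.
\]
Start from $\psi=0$, $t=4\Lambda/(\lambda r_0^2)$ and $C=\sqrt{t/\lambda}\,I$.
\item[While] $t>\eps/(4N)$, compute $g$ and $M$, then set
\[
\psi\gets\psi-\tfrac1{36}\,Cg,\qquad C\gets C\big(I-\tau(M-I)\big),\qquad t\gets t/(1+\theta).
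\]
\item[Output] The weights $\psi$.
\end{description}
\end{algo}

\begin{theorem}\label{th:main}
Let $\mu$ be any simplicial measure, $Y$ any cloud and $\nu$ any probability vector. All implied constants below are universal.
\begin{enumerate}
\item Algorithm~\ref{alg:avg} stops after $O(\sqrt N\log^2(N/\eps))$ iterations, and its output satisfies $F(\psi)\le\min F+\eps$.
\item If $Y$ is transversal, then $\nr{G(\psi)-\nu}\le\sqrt{2L\eps}$. Hence \eqref{DMA} is solved up to $\eta\in(0,1)$ in $O\big(\sqrt N\log^2(N(1+L)/\eta)\big)$ iterations.
\item Let $\delta\in(0,1)$. In each iteration, the expectations \eqref{eq:gM} can be replaced by estimates built from one batch of $O(N^7\Lambda^5\log(N\Lambda/\delta))$ evaluations of $G$, at random weights drawn at the start of the iteration. The conclusions above then hold with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

The bound in (1) does not involve the dimension, the soup, the densities, the positions of the points or $\min_i\nu_i$. Indeed, the proofs of (1) and (3) only use that $c_1,\dots,c_N$ are measurable functions from a probability space to $[0,1]$.

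Theorem~\ref{th:main} controls the number of sequential steps, and these steps are expensive. Our second algorithm has steps of essentially the same cost as in \cite{MMT}: each trial needs one Laguerre diagram and one linear system. For a transversal cloud, $G$ is $\mathcal C^1$ up to the boundary on each chamber of a hyperplane arrangement (Theorem~\ref{th:reg}). We denote by $H(\psi)$ the limit of $-\D G$ at $\psi$ from any one chamber whose closure contains $\psi$.

\begin{algo}[Regularized Newton's algorithm]\label{alg:reg}\leavevmode
\begin{description}
\item[Input] Any $\psi^0\in V$ and a tolerance $\eta\ge0$.
\item[While] $q=G(\psi^k)-\nu$ satisfies $\nr q>\eta$, find the least integer $\ell\ge0$ such that
\[
v=\big(H(\psi^k)+2^\ell\nr q\,I\big)^{-1}q
\quad\text{satisfies}\quad F(\psi^k+v)\le F(\psi^k)-\tfrac14\sca qv ,
\]
then set $\psi^{k+1}=\psi^k+v$ and $k\gets k+1$.
\item[Output] The weights $\psi^k$.
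\end{description}
\end{algo}

\begin{definition}[Blocks]\label{def:blocks}
Two simplices of the same dimension $k\ge1$ are adjacent if they share a $(k-1)$-dimensional face. A \emph{block} $B\subset\Sigma$ is a connected component for this relation, and $\mu_B=\sum_{\sigma\in B}\mu_\sigma$. We let $h$ be the largest constant such that, for all blocks $B$ and all Lipschitz functions $f$,
\begin{equation}\label{eq:PW}
h\,\min_{a\in\R}\int|f-a|\dd\mu_B\le\sum_{\sigma\in B}\int\nr{\nabla (f|_\sigma)}\dd\mu_\sigma .
\end{equation}
Following Bansil \cite{Ban}, we set
\[
\gamma=\min\Big|\sum_{i\in J}\nu_i-\sum_{B\in\mathcal A}\mu_B(K)\Big|,
\]
where $\emptyset\ne J\subsetneq\{1,\dots,N\}$ and $\mathcal A$ is any family of blocks, possibly empty.
\end{definition}

The constant $h$ is positive (Lemma~\ref{lem:h}). If there is one block, as for a connected triangulated surface, then $\gamma=\min_i\nu_i$. In general $\gamma>0$ for all $\nu$ outside finitely many hyperplanes.

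\begin{theorem}\label{th:det}
Assume that $Y$ is transversal, and let $\Delta_0=1+\osc\psi^0$.
\begin{enumerate}
\item If $\eta>0$, Algorithm~\ref{alg:reg} stops after at most $12(L+1)\Delta_0/\eta^2$ iterations, in each of which $2^\ell\le\max(1,2L/\eta)$.
\item If $\gamma>0$, then $F(\psi^{k+1})-\min F\le(1-\tau^*)(F(\psi^k)-\min F)$ for all $k$, where
\[
\tau^*=\frac1{12N(L+1)}\min\Big(\frac{h\gamma}{2N},\frac{\gamma^2}{\Delta_0}\Big).
\]
\item Assume either that $\gamma>0$, or that \emph{(H1)--(H3)} hold and $\min_i\nu_i>0$. For $\eta=0$, the iterates converge superlinearly to the unique solution $\psi^*\in V$ of \eqref{DMA}. If the $\rho_\sigma$ are $\alpha$-H\"older with $0<\alpha\le1$, then $\nr{\psi^{k+1}-\psi^*}=O(\nr{\psi^k-\psi^*}^{1+\alpha})$.
\end{enumerate}
\end{theorem}

\subsubsection*{Related work}
The variational approach to \eqref{DMA} is due to Aurenhammer, Hoffmann and Aronov \cite{AHA}. Kitagawa, M\'erigot and Thibert \cite{KMT} proved global linear and local superlinear convergence of the damped Newton's algorithm, for full-dimensional H\"older densities satisfying a Poincar\'e--Wirtinger inequality. Bansil and Kitagawa \cite{BK} avoid connectedness in a variant of the problem with storage fees. Closest to Theorem~\ref{th:det} is Bansil's two-stage algorithm \cite{Ban}, for full-dimensional H\"older densities with disconnected support and separated subset sums. In all these works $G$ is $\mathcal C^1$ where Newton's method is used, and the rates depend on the geometry. For soups of segments, transversality was introduced by de Gournay, Kahn and Lebrat \cite{GKL}. Regularizing by the norm of the gradient is an idea of Polyak \cite{Pol}, used for optimal transport in \cite{LGKW}. Our local analysis follows that of piecewise smooth Newton methods \cite{KS}.

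Other methods have a logarithmic dependence on the accuracy. Cutting planes \cite{Vai} minimize $F$ with $O(N\log(N/\eps))$ successive evaluations. Agarwal, Raghvendra, Shirzadian and Yao \cite{ARSY1} use cost scaling and solve a discrete transport problem of size $N^{O(d)}$ at each scale. In the plane they reach time $O(N^4\log N\log(1/\eps))$ \cite{ARSY2}. With parallel evaluations, the method of Bubeck, Jiang, Lee, Li and Sidford \cite{BJLLS} minimizes a $1$-Lipschitz convex function on the unit ball in about $N^{1/3}\eps^{-2/3}$ rounds. To our knowledge, Theorem~\ref{th:main} is the first bound on the number of rounds of evaluations of $G$ that is both sublinear in $N$ and polylogarithmic in $1/\eps$, even for the uniform measure on a square. It does not improve on the \emph{total} number of evaluations used by cutting planes.

Algorithm~\ref{alg:avg} combines two known ideas. The first is Gaussian variational approximation, whose objective is convex in $(\psi,C)$ \cite{CB}. For fixed $t$, our update is a square-root natural gradient step for that objective, as in \cite{KMKL}. Related Newton steps appear in bandit optimization \cite{BJLR}. The second is short-step path following \cite{NN}. The factor $\sqrt N$ is also achieved by the universal barrier \cite{NN}, which we do not know how to evaluate in few rounds, and by Lee and Sidford \cite{LS} for finite linear programs. The new ingredient is Theorem~\ref{th:cond}. Because the Hessian of $F$ is a graph Laplacian, the variational objective has condition number $O(\Lambda)$ near the path, however singular $F$ is.

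\subsubsection*{Application to degenerate data}
Without transversality, the mass of a simplex may have to be shared between several cells that contain it. Theorem~\ref{th:main} still provides a transport plan.

\begin{corollary}\label{cor:plan}
For any $\mu,Y,\nu$ and any $\eta\in(0,1)$, a run of $O(\sqrt N\log^2(N/\eta))$ iterations of Algorithm~\ref{alg:avg} on $K\times[0,1]$ yields a transport plan from $\mu$ to a measure $\nu'$ on $Y$. One has $\nr{\nu'-\nu}\le\eta$, and the cost of the plan is within $\eta$ of the optimal cost between $\mu$ and $\nu'$.
\end{corollary}

\subsubsection*{Outline}
Section~\ref{sec:ot} collects elementary facts on $F$. Sections~\ref{sec:reg} and~\ref{sec:mon} treat regularity and strong monotonicity, first for $G$ and then for its Gaussian averages. Section~\ref{sec:cv} proves the convergence of the two algorithms. Section~\ref{sec:impl} deals with sampling and with transport plans.

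\section{Optimal transport problem}\label{sec:ot}

The following facts are classical and need no assumption on the data.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item For every $\psi$, the vector $\nu-G(\psi)\in V$ is a subgradient of $F$ at $\psi$, of norm at most $\sqrt2$.
\item One has $-1\le F(\psi)\le\osc\psi$, and $F$ has a minimizer $\psi^*\in V$ with $\nr{\psi^*}^2\le N$.
\item If $G$ is $L$-Lipschitz, then $\nabla F=\nu-G$ and $\nr{G(\psi)-\nu}^2\le2L(F(\psi)-\min F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate the inequality $\min_i(c_i+\psi_i')\le c_{T_\psi}+\psi'_{T_\psi}$, which is an equality for $\psi'=\psi$. Two probability vectors are at distance at most $\sqrt2$.

The bounds in (2) follow from $0\le c_i\le1$. If $\min_i\psi_i=0$, replacing each $\psi_i$ by $\min(\psi_i,1)$ leaves $\min_i(c_i+\psi_i)$ unchanged and does not increase $F$. We may therefore minimize over the compact set $\{\psi\in V\mid\osc\psi\le1\}$, on which $\nr\psi^2\le N$.

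For (3), a convex function with a continuous selection of subgradients is $\mathcal C^1$. With $q=G(\psi)-\nu$, one then has $F(\psi+q/L)\le F(\psi)-\nr q^2/(2L)$.
\end{proof}

We set $F_\lambda=F+\frac\lambda2\nr\cdot^2$ on $V$. Almost surely $\nu-G(X)+\lambda X=\nabla F_\lambda(X)$. Hence $g$ and $M$ are the gradient and the Hessian at $v=0$ of $v\mapsto\E F_\lambda(X+Cv)/t$. In particular $M$ is symmetric, and
\begin{equation}\label{eq:P}
M\succeq P:=\lambda\,C^TC/t .
\end{equation}

\section{Regularity of $G$ and of its averages}\label{sec:reg}

\subsection{Piecewise regularity of $G$}

\begin{theorem}\label{th:reg}
The map $G$ is continuous if and only if $Y$ is transversal. In that case $G$ is $L$-Lipschitz, and there are finitely many hyperplanes of $\R^N$ such that the following holds on each chamber $\Omega$, that is, on each component of their complement.
\begin{itemize}
\item $G$ is $\mathcal C^1$ on $\Omega$, and $H=-\D G$ is symmetric with $0\preceq H\preceq LI$.
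\item $H$ extends continuously to $\overline\Omega$. The extension is locally $\alpha$-H\"older if the $\rho_\sigma$ are $\alpha$-H\"older.
\end{itemize}
\end{theorem}

\begin{proof}
If $\Pi_\sigma(y_i-y_j)=0$, then $c_i-c_j$ is constant on $\sigma$. When the other weights are large, $G_i$ is a monotone function of $\psi_i-\psi_j$ with a jump of at least $\mu_\sigma(\sigma)$. Assume now that $Y$ is transversal. Two distinct cells then meet in a $\mu$-null set, so $G$ is continuous by dominated convergence.

\smallskip\noindent\textbf{Step 1.}
Fix $i$ and $\sigma$, and identify the affine hull of $\sigma$ with $\R^k$. The polytope $Q(\psi)=\Lag_i(\psi)\cap\sigma$ is defined by inequalities $\sca{z_a}x\le b_a(\psi)$ with $z_a\ne0$. Of these, $k+1$ define $\sigma$ and do not depend on $\psi$. The others are indexed by $j\ne i$, with $z_j=2\Pi_\sigma(y_j-y_i)$ and $b_j=\psi_j-\psi_i+\mathrm{const}$.

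Call \emph{basis} a set $\mathcal I$ of $k$ constraints with independent normals. The point $x_{\mathcal I}(\psi)$ at which they are all equalities is affine in $\psi$. For $a\notin\mathcal I$, write $z_a=\sum_{e\in\mathcal I}\alpha_ez_e$. The slack of the constraint $a$ at $x_{\mathcal I}(\psi)$ is the affine function $b_a-\sum_e\alpha_eb_e$ of $\psi$.

This function is not identically zero. If it involves a constraint $j\ne i$, then it depends on $\psi_j$, which occurs in no other constraint. Otherwise the linear relation involves only facets of $\sigma$, hence all $k+1$ of them, and these have no common point. We remove from $\R^N$ the zero sets of all these functions, for all $i$ and $\sigma$.

\smallskip\noindent\textbf{Step 2.}
On a chamber $\Omega$, all slacks have constant non-zero signs. So $Q(\psi)$ is either always empty, or a simple $k$-dimensional polytope with a fixed face lattice and with vertices affine in $\psi$. The barycentric subdivision cuts each facet into simplices whose vertices $v_1(\psi),\dots,v_k(\psi)$ are affine in $\psi$. These simplices stay parallel to a fixed hyperplane, so their volumes are absolute values of polynomials in $\psi$.

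The integral of $\rho_\sigma$ over such a simplex is its volume times the mean of $\rho_\sigma(\sum_ls_lv_l(\psi))$ over the standard simplex. It therefore extends continuously to $\overline\Omega$, and it is locally $\alpha$-H\"older if $\rho_\sigma$ is. The same then holds for
\[
w_{ij}(\psi)=\sum_\sigma\frac1{2\nr{\Pi_\sigma(y_i-y_j)}}\int_{\Lag_i(\psi)\cap\Lag_j(\psi)\cap\sigma}\rho_\sigma\dd\Haus^{d_\sigma-1}.
\]
Changing $\psi_j$ translates a single constraint of $Q(\psi)$, so Fubini's theorem gives $\partial_jG_i=w_{ij}$ on $\Omega$. Since $G_i$ is a function of the differences $\psi_j-\psi_i$, it is $\mathcal C^1$ on $\Omega$. With $(e_i)$ the canonical basis, we obtain
\[
H=\sum_{i<j}w_{ij}(e_i-e_j)(e_i-e_j)^T .
\]

\smallskip\noindent\textbf{Step 3.}
The perimeter of a convex subset of $\sigma$ is at most that of $\sigma$. Hence $\sum_{j\ne i}w_{ij}\le L/2$, and $\nr H\le L$ by Gershgorin's theorem. Integrating along segments that are not contained in a removed hyperplane, and using continuity, we find that $G$ is $L$-Lipschitz.
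\end{proof}

\begin{remark}[The damped Newton's algorithm can stall]\label{rem:stall}
The algorithm of \cite{MMT} moves along the Newton direction. It takes the largest step $\beta\in\{1,\frac12,\frac14,\dots\}$ that multiplies $\nr{G-\nu}$ by at most $1-\beta/2$ and keeps all masses at least $\min_i\min(G_i(\psi^0),\nu_i)$.

We ignore the normalization of lengths, which plays no role here. Let $K=[-1,1]\times[0,1]$, cut into four triangles, with density $a=1/23$ on the left square and $22a$ on the right one. Let $y_i=(i-2,0)$ for $i=1,2,3$. Then (H1), (H2) and transversality hold. Let $b=1/100$, $\nu_1=a+b$ and $\nu_3=1/2$.

The cells are vertical strips separated at abscissas $s_1<s_2$, which are affine coordinates on $V$. With $u_1=\mu(x_1\le s_1)-\nu_1$ and $u_2=\mu(x_1\le s_2)-\frac12$, we have
\[
\nr{G-\nu}^2=u_1^2+(u_2-u_1)^2+u_2^2 .
\]
For $k\ge1$ put $b_k=b/\prod_{j\ge k}(1-4^{-j})$, so that $1-\frac43\,4^{-k}\le b/b_k<1$. Suppose that $(u_1,u_2)=-b_k(1,4)$. Then $s_1<0$, and $G$ is differentiable at this point. Along the Newton step one has $s_1\le0.23$ and $s_2\ge0.4$. A step $\beta$ leads to
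\[
(u_1,u_2)=-(1-\beta)b_k(1,4)+(z,0),\qquad z=21\,\big(b-(1-\beta)b_k\big)_+ .
\]
If $\beta\ge2\cdot4^{-k}$, then $z\ge7\beta b_k$, and the new squared residual is
\[
26(1-\beta)^2b_k^2+4(1-\beta)b_kz+2z^2\ge\big(26(1-\beta)^2+28\beta\big)b_k^2>26(1-\beta/2)^2b_k^2 .
\]
These steps are rejected. The step $\beta=4^{-k}$ has $z=0$, and it increases $G_1$, which remains the smallest mass. It is accepted and leads to $-b_{k+1}(1,4)$. Starting from $k=1$, the residual thus converges to $\sqrt{26}\,b>0$.
\end{remark}

\subsection{Stability of Gaussian averages}
For Algorithm~\ref{alg:avg}, the next lemma replaces the continuity of $\D G$. Its first part is a dimension-free Harnack inequality in the spirit of Wang \cite{Wang}.

\begin{lemma}\label{lem:gauss}
Let $W\ge0$ be a measurable function on $V$. Assume that its mean is at most $A$ under every Gaussian law whose covariance lies between $I/4$ and $4I$. Let $\Lambda\ge1$ and $\zeta=Ae^{-\Lambda}$. Let $Z'=v+(I+U)Z$, where $U$ is symmetric, $\nr v\le1/(20\sqrt\Lambda)$ and $\nr U_F\le1/(20\Lambda)$. Then
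\begin{gather}
\E W(Z')\le3\,\E W(Z)+\zeta,\qquad \E W(Z)\le3\,\E W(Z')+\zeta,\label{eq:harnack}\\
\E\big[W(Z')\sca\omega Z^2\big]\le\big(4\Lambda\,\E W(Z')+3\zeta\big)\nr\omega^2\qquad\text{for all }\omega\in V.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $p_0,p_1$ be the densities of $Z$ and $Z'$, in either order, and let $k=2\Lambda$. Pointwise,
\begin{equation}\label{eq:pointwise}
p_1\le e\,p_0+e^{-k}p_1^{1+k}p_0^{-k}.
\end{equation}
In an eigenbasis of $U$, with eigenvalues $u_l$, both densities are products. After an affine change of the $l$th coordinate, their $l$th factors are the densities of $\mathcal N(0,1)$ and $\mathcal N(b,1+x)$. Depending on the order, $(b,1+x)$ equals $(v_l,(1+u_l)^2)$ or $(-v_l/(1+u_l),(1+u_l)^{-2})$. In both cases $b^2\le2v_l^2$ and $|x|\le3|u_l|$, so that $k|x|\le0.3$.

Completing the square shows that the $l$th factor of $p_1^{1+k}p_0^{-k}$ is a Gaussian density of variance $(1+x)/(1-kx)$, multiplied by
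\[
\Gamma_l=(1+x)^{-k/2}(1-kx)^{-1/2}\exp\frac{k(k+1)b^2}{2(1-kx)} .
\]
In the original coordinate this variance lies in $[1/4,4]$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the terms linear in $x$ cancel, and
\[
\log\Gamma_l\le k(k+1)\big(x^2/2+b^2\big)\le36\Lambda^2u_l^2+16\Lambda^2v_l^2 .
\]
Hence $\prod_l\Gamma_l\le e^\Lambda$. Integrating $W$ against \eqref{eq:pointwise} gives \eqref{eq:harnack}.

\smallskip\noindent\textbf{Step 2.} Let $\nr\omega=1$. Multiplying the law of $Z$ by $e^{\sca\omega Z^2/4}$ gives $\sqrt2$ times the law $\mathcal N(0,I+\omega\omega^T)$. Under this law the covariance of $Z'$ still lies between $I/4$ and $4I$. So $\E[W(Z')e^{\sca\omega Z^2/4}]\le\sqrt2A$. We conclude with the inequality $y\le4\Lambda+4e^{y/4-\Lambda-1}$, applied to $y=\sca\omega Z^2$, and with $4\sqrt2/e\le3$.
\end{proof}

\section{Strong monotonicity}\label{sec:mon}

\subsection{An error bound for $G$}
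In this subsection $Y$ is transversal. The use of subset sums below adapts an argument of \cite{Ban}, in a form that does not differentiate $G$.

\begin{theorem}\label{th:mon}
Assume that $\gamma>0$. If $\nr{G(\psi)-\nu}_1\le\gamma$ and $\nr{G(\psi')-\nu}_1\le\gamma$, then
\[
\osc(\psi'-\psi)\le\frac{4N}{h\gamma}\,\nr{G(\psi')-G(\psi)}_1 .
\]
Moreover $H(\psi)\succeq\frac{h\gamma}{4N^2}I$ on $V$ whenever $\nr{G(\psi)-\nu}_1<\gamma$.
\end{theorem}

\begin{lemma}\label{lem:h}
The constant $h$ of Definition~\ref{def:blocks} is positive.
\end{lemma}

\begin{proof}
Let $f_\sigma$ be the mean of $f$ on $\sigma$. By the $L^1$ Poincar\'e and trace inequalities, the norms of $f-f_\sigma$ in $L^1(\sigma)$ and in $L^1(\partial\sigma)$ are at most a constant times $\int_\sigma\nr{\nabla(f|_\sigma)}$. Integrating over a common facet bounds $|f_\sigma-f_{\sigma'}|$ for adjacent simplices. We chain these bounds through the block, and use that the densities are bounded above and below.
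\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
We may assume that $u=\psi'-\psi$ is not constant. Let $s=\osc(u)/N$. By sorting the entries of $u$, we find a non-empty proper set of indices $J$ such that $u_j\ge u_i+s$ for all $i\in J$ and $j\notin J$. Put $G_J=\sum_{i\in J}G_i$ and
\[
\phi=\min_{i\in J}(c_i+\psi_i)-\min_{j\notin J}(c_j+\psi_j).
\]
This is a minimum of maxima of affine functions with gradients $2(y_j-y_i)$, so it is $4$-Lipschitz. If $T_\psi(x)\in J$ then $\phi(x)\le0$, and if $\phi(x)<s$ then $T_{\psi'}(x)\in J$. Thus
\begin{equation}\label{eq:sandwich}
G_J(\psi)\le\mu(\phi\le0)\le\mu(\phi<s)\le G_J(\psi').
\end{equation}
The two extreme terms are within $\gamma/2$ of $\sum_{i\in J}\nu_i$.

Let $m_B=\min(\mu_B(\phi\le0),\mu_B(\phi\ge s))$, and let $\mathcal A$ be the family of blocks with $m_B=\mu_B(\phi\ge s)$. The number
\[
\sum_{B\in\mathcal A}\mu_B(\phi<s)+\sum_{B\notin\mathcal A}\mu_B(\phi\le0)
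\]
lies between the two middle terms of \eqref{eq:sandwich}. It differs from $\sum_{B\in\mathcal A}\mu_B(K)$ by at most $\sum_Bm_B$. By the definition of $\gamma$, we get $\sum_Bm_B\ge\gamma/2$.

We now apply \eqref{eq:PW} to $f=\min(\phi_+,s)$, which satisfies $\int|f-a|\dd\mu_B\ge s\,m_B$ for all $a$. Summing over the blocks gives
\[
hs\gamma/2\le4\,\mu(0<\phi<s)\le2\,\nr{G(\psi')-G(\psi)}_1 ,
\]
which is the first claim. Inside a chamber we differentiate this bound and obtain $\nr v\le\sqrt N\osc v\le\frac{4N^2}{h\gamma}\nr{H(\psi)v}$ for $v\in V$. Since $H\succeq0$, the second claim follows, and it extends to the boundary of the chamber by continuity.
\end{proof}

\subsection{Conditioning of the averaged problem}
The data are now arbitrary, and the parameters are those of Algorithm~\ref{alg:avg}. We consider pairs $(u,U)$, where $u\in V$ and $U$ is a symmetric operator on $V$, with the norm $\nr{(u,U)}^2=\nr u^2+\nr U_F^2$. To a state $(\psi,C,t)$ we attach the function
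\begin{equation}\label{eq:f}
f(u,U)=\frac1t\,\E F_\lambda\big(\psi+C(\sqrt\Lambda\,u+(I+U)Z)\big)-\log\det(I+U),
\end{equation}
which is smooth and convex for $\nr U<1$. Its gradient at the origin is
\[
p=(\sqrt\Lambda\,g,\;M-I).
\]
We say that the state is \emph{centered} if $\nr p\le r_0$ and $t\ge\eps/(8N)$. For a centered state, \eqref{eq:P} gives $\nr C^2\le2t/\lambda$, and therefore
\begin{equation}\label{eq:crude}
\sqrt2\,\nr C/t\le2/\sqrt{\lambda t}\le6N/\eps .
\end{equation}

\begin{theorem}\label{th:cond}
For a centered state, the eigenvalues of $\D^2f$ lie in $[\frac1{160},36\Lambda]$ on the ball $\nr{(u,U)}\le1/(20\Lambda)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} For $s>0$, let
\[
F^s(\psi)=\sca\nu\psi+s\int\log\sum_ie^{-(c_i+\psi_i)/s}\dd\mu .
\]
Since $|F^s-F|\le s\log N$, the Gaussian averages of $F^s$ converge to those of $F$ as $s\to0$, together with their derivatives in $(u,U)$. It suffices to prove the bounds with $F^s$ in place of $F$, for small $s$.

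Let $\pi(x)$ be the probability vector proportional to $(e^{-(c_i(x)+\psi_i)/s})_i$. Then
\[
\nabla F^s=\nu-\int\pi\dd\mu,\qquad
\D^2F^s=\frac1s\sum_{i<j}\Big(\int\pi_i\pi_j\dd\mu\Big)(e_i-e_j)(e_i-e_j)^T .
\]
By \eqref{eq:crude}, the function $\Phi(z)=F^s(\psi+Cz)/t$ therefore satisfies
\[
\nr{\nabla\Phi}\le6N/\eps,\qquad \D^2\Phi(z)=\sum_{i<j}W_{ij}(z)\,n_{ij}n_{ij}^T,\qquad W_{ij}\ge0 .
\]
Here $n_{ij}$ is the unit vector in the direction of $C^T(e_i-e_j)$. The important point is that it does not depend on $z$.

Let $v\in V$, and let $S$ be symmetric with $I/2\preceq S\preceq2I$. Gaussian integration by parts gives
\[
\E W_{ij}(v+SZ)\le\E\sca{\D^2\Phi(v+SZ)n_{ij}}{n_{ij}}
=\E\big[\sca{\nabla\Phi(v+SZ)}{n_{ij}}\sca{S^{-1}n_{ij}}Z\big]\le\frac{12N}\eps .
\]
Lemma~\ref{lem:gauss} thus applies to every $W_{ij}$, with $\zeta=12Ne^{-\Lambda}/\eps$. Note that $\binom N2\zeta\le1/8$.

\smallskip\noindent\textbf{Step 2.} Fix $(u,U)$ in the ball. Put $S=I+U$, $Z'=\sqrt\Lambda\,u+SZ$ and
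\[
M_0=P+\sum_{i<j}\E W_{ij}(Z)\,n_{ij}n_{ij}^T,\qquad M_1=P+\sum_{i<j}\E W_{ij}(Z')\,n_{ij}n_{ij}^T .
\]
As $s\to0$, $M_0$ tends to $M$, so we may assume that $\nr{M_0-I}\le1/8$. By \eqref{eq:harnack}, $M_1\preceq3M_0+I/8$ and $M_0\preceq3M_1+I/8$. Hence $I/4\preceq M_1\preceq4I$.

\smallskip\noindent\textbf{Step 3.} The second derivative of $f$ at $(u,U)$ in a direction $(\dot u,\dot U)$ is $Q(\dot u,\dot U)+\tr((S^{-1}\dot U)^2)$, where $Q$ is the non-negative quadratic form
\[
Q(\dot u,\dot U)=\E\sca{(\D^2\Phi(Z')+P)(\sqrt\Lambda\,\dot u+\dot UZ)}{\sqrt\Lambda\,\dot u+\dot UZ}.
\]
The trace lies between $0.9\nr{\dot U}_F^2$ and $2\nr{\dot U}_F^2$. By Step 2,
\[
\tfrac14\Lambda\nr{\dot u}^2\le Q(\dot u,0)\le4\Lambda\nr{\dot u}^2 .
\]
By \eqref{eq:moment} with $\omega=\dot Un_{ij}$,
\begin{align*}
Q(0,\dot U)&=\sum_{i<j}\E\big[W_{ij}(Z')\sca{\dot Un_{ij}}Z^2\big]+\tr(\dot UP\dot U)\\
&\le4\Lambda\tr(\dot UM_1\dot U)+\tfrac38\nr{\dot U}_F^2\le17\Lambda\nr{\dot U}_F^2 .
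\end{align*}
The upper bound of the theorem follows from $Q(\dot u,\dot U)\le2Q(\dot u,0)+2Q(0,\dot U)$.

For the lower bound we use $Q(\dot u,0)\le2Q(\dot u,\dot U)+2Q(0,\dot U)$. As $\Lambda\ge1$, it gives $\nr{\dot u}^2\le8Q(\dot u,\dot U)+136\nr{\dot U}_F^2$. Hence
\[
\nr{(\dot u,\dot U)}^2\le160\big(Q(\dot u,\dot U)+0.9\nr{\dot U}_F^2\big).\qedhere
\]
\end{proof}

\section{Convergence analysis}\label{sec:cv}

\subsection{The averaged algorithm}
In view of Section~\ref{sec:impl}, we allow errors in $g$ and $M$. Given an approximation $\hat p$ of $p$, we call \emph{step along $\hat p$} the change of state
\[
(\psi,C,t)\mapsto\big(\psi+\sqrt\Lambda\,Cu,\;C(I+U),\;t\big),\qquad(u,U)=-\tau\hat p .
\]
Since $\tau\Lambda=1/36$, an iteration of Algorithm~\ref{alg:avg} is a step along $p$ followed by the decrease of $t$.

\begin{proposition}\label{prop:cv}
Suppose that, whenever the state is centered, the step is taken along some $\hat p$ with $\nr{\hat p-p}^2\le\kappa r_0^2/2$. Then all states of Algorithm~\ref{alg:avg} are centered, and the output satisfies $F(\psi)\le\min F+\eps$.
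\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:step}
Consider a centered state with $\nr p\le r\le r_0$, and let $\nr{\hat p-p}^2\le\kappa r^2/2$. After a step along $\hat p$, the new state has $\nr{p'}\le(1-\kappa/8)\,r$.
\end{lemma}

\begin{proof}
Let $\xi=\hat p-p$ and $(u,U)=-\tau\hat p$. Then $\nr{(u,U)}\le2\tau r_0=\kappa/8\le1/(20\Lambda)$. We have $\nabla f(u,U)=p-\tau\mathcal D\hat p$, where $\mathcal D$ is the mean of $\D^2f$ along the step. By Theorem~\ref{th:cond}, the eigenvalues of $\tau\mathcal D$ lie in $[\kappa,1]$. Hence
\begin{align*}
\nr{\nabla f(u,U)}^2&\le\nr p^2-2\tau\sca p{\mathcal D\hat p}+\tau\sca{\hat p}{\mathcal D\hat p}\\
&=\nr p^2-\tau\sca p{\mathcal Dp}+\tau\sca\xi{\mathcal D\xi}\le(1-\kappa/2)\,r^2 .
\end{align*}
Let $S=I+U$, and let $g',M'$ belong to the new state. Differentiating \eqref{eq:f} and comparing with \eqref{eq:gM}, we find
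\[
\nabla_uf(u,U)=\sqrt\Lambda\,S^{-1}g',\qquad
\nabla_Uf(u,U)=\tfrac12\big(S^{-1}(M'-I)+(M'-I)S^{-1}\big).
\]
In an eigenbasis of $S$, each entry of $\nabla f(u,U)$ is the corresponding entry of $p'$ multiplied by a factor at least $1/\nr S$. Therefore
\[
\nr{p'}\le\nr S\,\nr{\nabla f(u,U)}\le(1+\kappa/8)(1-\kappa/4)\,r\le(1-\kappa/8)\,r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
A centered state satisfies $F_\lambda(\psi)\le\min_VF_\lambda+2Nt$.
\end{lemma}

\begin{proof}
For the analysis only, we take infinitely many exact steps from this state, with $t$ fixed. We index the resulting states by $j\ge0$. By Lemma~\ref{lem:step}, $\nr{p_j}\le(1-\kappa/8)^jr_0$, so that $\sum_j\tau\nr{p_j}\le1/2$. In particular $C_j$, $C_j^{-1}$ and $\psi_j$ remain bounded.

Let $A_j=\E F_\lambda(X_j)/t$. The first term of \eqref{eq:f} is convex, and its gradient at the origin is $p+(0,I)$, of norm at most $2\sqrt N$. So $A_{j+1}\ge A_j-2\sqrt N\,\tau\nr{p_j}$, and $A_0\le A_j+\sqrt N$ for all $j$.

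If $\psi_\lambda$ minimizes $F_\lambda$ on $V$, convexity gives
\[
A_j-\frac{F_\lambda(\psi_\lambda)}t\le\frac1t\,\E\sca{\nabla F_\lambda(X_j)}{X_j-\psi_\lambda}
=\sca{g_j}{C_j^{-1}(\psi_j-\psi_\lambda)}+\tr M_j .
\]
The right-hand side tends to $N-1$. Hence $tA_0\le\min_VF_\lambda+2Nt$. Finally $F_\lambda(\psi)\le tA_0$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cv}]
In the initial state $\psi=0$ and $P=I$. So $g=\E\,\Theta$ and $M-I=\E[\Theta Z^T]$, where $\Theta=C^T(\nu-G(X))/t$ satisfies $\nr\Theta^2\le2/(\lambda t)$. By Bessel's inequality $\nr{M-I}_F^2\le\E\nr\Theta^2$. Thus $\nr p^2\le2(\Lambda+1)/(\lambda t)\le r_0^2$, and the initial state is centered.

Dividing $t$ by $1+\theta$ changes $p$ into $(1+\theta)p+\theta(0,I)$. By Lemma~\ref{lem:step}, an iteration started from a centered state therefore ends with
\[
\nr p\le(1-\kappa/8)\,r_0+2\theta\sqrt N=r_0 .
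\]
The stopping rule ensures $t\ge\eps/(8N)$, so all states are centered. At the end $t\le\eps/(4N)$, and Lemmas~\ref{lem:gap} and~\ref{lem:F} give
\[
F(\psi)\le F_\lambda(\psi)\le F_\lambda(\psi^*)+\eps/2\le\min F+\lambda N/2+\eps/2=\min F+\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (1) and (2)]
The ratio between the initial value of $t$ and the stopping threshold is $16\Lambda N^2/(\eps r_0)^2$, whose logarithm is $O(\Lambda)$. The number of iterations is thus $O(\Lambda/\theta)=O(\sqrt N\Lambda^2)$. Proposition~\ref{prop:cv} gives (1). Theorem~\ref{th:reg} and Lemma~\ref{lem:F}(3) then give (2).
\end{proof}

\subsection{The regularized algorithm}

\begin{proof}[Proof of Theorem~\ref{th:det}]
We write $\psi=\psi^k$ and $H=H(\psi)$. Recall that $\nabla F(\psi)=-q$.

\smallskip\noindent\textbf{Step 1.} Let $\beta=2^\ell\nr q$. Then $\sca qv\ge\beta\nr v^2$ and
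\[
F(\psi+v)\le F(\psi)-\sca qv+\tfrac L2\nr v^2 ,
\]
so the test succeeds as soon as $\beta\ge L$. The accepted value thus satisfies $\beta\le\max(\nr q,2L)\le2L+2$. Since $\sca qv\ge\nr q^2/(L+\beta)$, we obtain
\begin{equation}\label{eq:descent}
F(\psi^{k+1})\le F(\psi^k)-\frac{\nr q^2}{12(L+1)} .
\end{equation}
By Lemma~\ref{lem:F}, $F(\psi^0)-\min F\le\Delta_0$. This proves (1).

\smallskip\noindent\textbf{Step 2.} Let $\gamma>0$, and let $\psi^*$ be a minimizer of $F$, so that $G(\psi^*)=\nu$. If $\nr q_1\le\gamma$, convexity and Theorem~\ref{th:mon} give
\[
F(\psi)-\min F\le\sca q{\psi^*-\psi}\le\tfrac12\nr q_1\osc(\psi^*-\psi)\le\frac{2N^2}{h\gamma}\nr q^2 .
\]
Otherwise $F(\psi)-\min F\le\Delta_0\le N\Delta_0\nr q^2/\gamma^2$. Together with \eqref{eq:descent}, this proves (2).

\smallskip\noindent\textbf{Step 3.} Under either assumption of (3), $H$ is uniformly positive definite on $V$ near a minimizer $\psi^*\in V$. This follows from Theorem~\ref{th:mon} in the first case, and from the result of \cite{MMT} recalled in the introduction in the second. So $\psi^*$ is the only minimizer of the convex function $F$ on $V$, and the sublevel sets of $F$ in $V$ are bounded. Since $G(\psi^k)\to\nu$ by \eqref{eq:descent}, we get $\psi^k\to\psi^*$.

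Let $e=\psi-\psi^*$. There are finitely many chambers. So, for $e$ small, the closure of the chamber used to define $H$ contains $\psi^*$, and hence the segment $[\psi^*,\psi]$. Integrating along this segment and using Theorem~\ref{th:reg}, we find
\[
q=-He+O(\omega\nr e),\qquad F(\psi)-\min F=\tfrac12\sca{He}e+O(\omega\nr e^2).
\]
Here $\omega\to0$ as $e\to0$, and $\omega=O(\nr e^\alpha)$ in the H\"older case. For $\ell=0$ we have $(H+\nr qI)(e+v)=He+q+\nr q\,e$, so that
\[
\nr{e+v}=O(\omega\nr e+\nr e^2).
\]
It follows that $F(\psi+v)-\min F=o(\nr e^2)$ and $\sca qv=\sca{He}e+o(\nr e^2)$. The ratio $(F(\psi)-F(\psi+v))/\sca qv$ thus tends to $1/2$, and $\ell=0$ is eventually accepted. The bound on $\nr{e+v}$ then proves (3).
\end{proof}

\section{Implementation}\label{sec:impl}

This section is theoretical. We assume exact arithmetic and exact evaluations of $G$, and we report no numerical experiments. We have not tried to optimize the constants or the size of the batches, which are far too large for practical use.

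\subsection{Sampling the averages}
Plain Monte Carlo is not sufficient for \eqref{eq:gM}, because the expectations can be dominated by rare events on which a large mass changes cell. We use importance sampling along the $\binom N2$ directions $n_{ij}$.

\begin{proposition}\label{prop:sample}
Consider a centered state and $\delta'\in(0,1)$. From one batch of $O(N^7\Lambda^5\log(N/\delta'))$ evaluations of $G$, one can compute $\hat p$ such that $\nr{\hat p-p}^2\le\kappa r_0^2/2$ with probability at least $1-\delta'$.
\end{proposition}

\begin{proof}
Let $\Delta(z)=C^T(G(\psi)-G(\psi+Cz))/t$. Then
\[
g=C^T(\nu-G(\psi)+\lambda\psi)/t+\E\Delta(Z),\qquad M=P+\E[\Delta(Z)Z^T].
\]
It suffices to estimate the mean of $\Xi(Z)=(\sqrt\Lambda\,\Delta(Z),\Delta(Z)Z^T)$ up to $\omega=r_0\sqrt{\kappa/2}$, which is a constant times $\Lambda^{-1/2}$. Symmetrizing the matrix part afterwards does not increase the error.

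Put $a_{ij}=C^T(e_i-e_j)$. For $i\ne j$ put $n_{ij}=a_{ij}/\nr{a_{ij}}$, and let $[z]=\max_{i\ne j}\sca{n_{ij}}z$. Let $\varphi$ be the standard normal density on $\R$.

\smallskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:Delta}
\nr{\Delta(z)}\le4eN(1+[z])^2/\varphi([z]).
\end{equation}
Fix $x\in K$. Let $i=T_\psi(x)$ and $s_j=c_j(x)+\psi_j-c_i(x)-\psi_i\ge0$, and put
\[
\phi_x(z)=\max_j\,(\sca{a_{ij}}z-s_j)\ge0 .
\]
The maximum is attained at $j=T_{\psi+Cz}(x)$. Write $a(x,z)=a_{ij}$ for this index, so that $\Delta(z)=\frac1t\int a(x,z)\dd\mu(x)$. Since $\phi_x(z)\le\sca{a(x,z)}z$,
\begin{equation}\label{eq:trace}
\frac1t\int\E\phi_x(Z)\dd\mu(x)\le\E\sca{\Delta(Z)}Z=\tr(M-P)\le2N .
\end{equation}
Now fix $z$, let $b=[z]$, and suppose that $j=T_{\psi+Cz}(x)$ differs from $i$. Then $s_j\le\sca{a_{ij}}z\le b\nr{a_{ij}}$, and so
\[
\E\phi_x(Z)\ge\nr{a_{ij}}\,\E(\sca{n_{ij}}Z-b)_+
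=\nr{a_{ij}}\,\varphi(b)\int_0^\infty ye^{-by-y^2/2}\dd y
\ge\frac{\nr{a(x,z)}\,\varphi(b)}{2e(1+b)^2}.
\]
For the last inequality we restricted the integral to $y\le1/(1+b)$. The resulting bound is trivial if $j=i$. Integrating in $x$ and using \eqref{eq:trace} proves \eqref{eq:Delta}.

\smallskip\noindent\textbf{Step 2.} By \eqref{eq:crude} we also have $\nr\Delta\le6N/\eps$. Moreover $\mathbb P([Z]>R)\le N^2e^{-R^2/2}$. By the Cauchy--Schwarz inequality, discarding the event $[Z]>R$ changes $\E\,\Xi(Z)$ by at most
\[
(6N/\eps)\sqrt{\Lambda+N}\,Ne^{-R^2/4}\le\sqrt\Lambda\,e^{\Lambda-R^2/4}.
\]
This is at most $\omega/2$ if $R^2$ is a large enough universal multiple of $\Lambda$. We fix such an $R$.

\smallskip\noindent\textbf{Step 3.} Draw a pair $i<j$ uniformly and draw a standard Gaussian vector in $V$. Replace its component along $n_{ij}$ by an independent uniform variable on $[-R,R]$. With respect to the law of $Z$, the resulting vector $z$ has density
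\[
\chi(z)=\binom N2^{-1}\sum_{i<j}\frac{\mathbf 1_{|\sca{n_{ij}}z|\le R}}{2R\,\varphi(\sca{n_{ij}}z)} .
\]
If $[z]\le R$, then $\chi(z)\ge1/(N^2R\,\varphi([z]))$. The variable $\Xi(z)\mathbf 1_{[z]\le R}/\chi(z)$ is thus an unbiased estimator of the truncated mean, and it requires one new evaluation of $G$. By \eqref{eq:Delta}, its second moment is at most
\[
\big(4eN^3R(1+R)^2\big)^2(\Lambda+N+R^2)=O(N^7\Lambda^4).
\]

Consider the mean of $m$ independent copies. By Chebyshev's inequality, each of its coordinates lies within two standard deviations of its expectation with probability at least $3/4$. We take the coordinatewise median of $O(\log(N/\delta'))$ independent such means. By Hoeffding's inequality, the same bound then holds for all $O(N^2)$ coordinates at once, with probability at least $1-\delta'$. On this event the squared error is $O(N^7\Lambda^4/m)$, which is at most $\omega^2/4$ for some $m=O(N^7\Lambda^5)$.
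\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (3)]
The number of iterations does not depend on the samples. We apply Proposition~\ref{prop:sample} with fresh samples at each iteration, and with $\delta'$ equal to $\delta$ divided by this number. The states are centered until the first failure of an estimate. A union bound and Proposition~\ref{prop:cv} complete the proof.
\end{proof}

\subsection{Recovering a transport plan}

\begin{proof}[Proof of Corollary~\ref{cor:plan}]
We equip $K\times[0,1]$ with the product of $\mu$ and the Lebesgue measure, and use the costs
\[
\tilde c_i(x,s)=\tfrac12\big(c_i(x)+\eta\,s\,i/N\big)\in[0,1].
\]
Their differences are affine, so the cells are again cut out by a power diagram, now in $\R^{d+1}$. Let $\tilde T$ and $\tilde G$ be the corresponding maps.

Suppose that $\tilde T_\psi(x,s)\ne\tilde T_{\psi+u}(x,s)$. Then, for some $i<j$, the number $\tilde c_i-\tilde c_j+\psi_i-\psi_j$ lies between $0$ and $u_j-u_i$. This number is affine in $s$, with slope at least $\eta/(2N)$ in absolute value. For fixed $x$, such values of $s$ thus have measure at most $\binom N2\cdot4N\nr u/\eta$. It follows that $\tilde G$ is $(4N^3/\eta)$-Lipschitz.

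We run Algorithm~\ref{alg:avg} for these costs with $\eps=\eta^3/(8N^3)$. By Theorem~\ref{th:main}(1), which holds for any costs in $[0,1]$, and by Lemma~\ref{lem:F}(3), the vector $\nu'=\tilde G(\psi)$ satisfies $\nr{\nu'-\nu}\le\eta$.

The law of $(x,y_{\tilde T_\psi(x,s)})$ is a transport plan from $\mu$ to $\nu'$. It is concentrated on pairs $(x,y_i)$ such that
\[
c_i(x)+2\psi_i\le\min_j\,(c_j(x)+2\psi_j)+\eta .
\]
Its cost is therefore at most $\eta+\int\min_j(c_j+2\psi_j)\dd\mu-2\sca{\nu'}\psi$. Every plan from $\mu$ to $\nu'$ costs at least $\int\min_j(c_j+2\psi_j)\dd\mu-2\sca{\nu'}\psi$, which concludes the proof.
\end{proof}

\end{document}
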